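\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hn}{\mathbb{H}^n}
\newcommand{\A}{\mathcal{A}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[A Greedy Construction of Aperiodic Sequences and Geodesics]
{A Greedy Construction of Aperiodic Sequences and Geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Schroeder and Weil on sequences and hyperbolic geodesics whose recurrence times grow at any prescribed exponential rate below the entropy. One greedy rule produces both. The proof also removes their assumption on the injectivity radius.
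\end{abstract}

\maketitle

\section{Main Results.}

We begin with the two statements to be proved, one for sequences and one for geodesics. Write $\N=\{1,2,\ldots\}$ and $\N_0=\N\cup\{0\}$. Fix an alphabet $\A$ of $k\geq2$ letters and put $\Sigma=\A^{\Z}$. The \emph{recurrence time} of a word $w\in\Sigma$ at length $l\in\N_0$ is
\[
R_w(l)=\min\{s\in\N : [w(i)\ldots w(i+l)]=[w(i+s)\ldots w(i+s+l)]\text{ for some } i\in\Z\}.
\]
The pigeonhole principle gives $R_w(l)\leq k^{l+1}$. Every exponential rate below $\ln k$ can be reached.

\begin{theorem}\label{Words}
Suppose that $0<\delta<1$ and that $\varphi:\N_0\to[0,\infty)$ satisfies
\[
\limsup_{l\to\infty}\frac1l\ln\varphi(l)\leq\delta\ln k .
\]
Then some $w\in\Sigma$ has $R_w(l)\geq\varphi(l)$ for all $l\geq l_0$, where $l_0=l_0(\varphi,k,\delta)$.
\end{theorem}

Next, $M$ denotes a closed hyperbolic manifold of dimension $n\geq2$, with distance $d$ and injectivity radius $i_M$. Geodesics have unit speed. The \emph{recurrence time} $R_\gamma(l)$ of a geodesic $\gamma:\R\to M$ is the infimum of those $s>i_M/2$ for which there is a $t_0\in\R$ with
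\[
d(\gamma(t_0+t),\gamma(t_0+s+t))<i_M/2\qquad\text{for all }0\leq t\leq l .
\]

\begin{theorem}\label{Geodesics}
Suppose that $0<\delta<1$ and that $\varphi:[0,\infty)\to[0,\infty)$ satisfies
\[
\limsup_{l\to\infty}\frac1l\ln\varphi(l)\leq\delta(n-1).
\]
Then some geodesic $\gamma:\R\to M$ has $R_\gamma(l)\geq\varphi(l)$ for all $l\geq l_0$, where $l_0=l_0(\varphi,\delta,n,i_M)$.
\end{theorem}

\begin{remark}
These are Theorems 1.1 and 1.2 of Schroeder and Weil \cite{SW}, except that they prove the second one only for $i_M>2\ln2$. They expected that no condition on $i_M$ is needed; see \cite[Section 1]{SW} and the footnote to \cite[Theorem 1.2]{SW2}. We also recover the more general Theorems 3.3 and 4.3 of \cite{SW}. None of the cited results is used in the proofs.
\end{remark}

\emph{Organization of the paper.} Section \ref{SecMarks} contains the greedy rule. Sections \ref{SecSeq} and \ref{SecGeo} give the general forms of the two theorems and compare the method with earlier work. The general forms are proved in Section \ref{SecProofs}.

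\section{Marked Words.}\label{SecMarks}

We shall build an orbit one letter at a time, and record by a mark $j$ that the latest step may repeat what happened about $j$ units of time earlier. A long repetition then shows up as a long run of one mark.

\begin{definition}
A \emph{marking} assigns to each nonempty finite word over $\A$ a subset of $\N$, its set of \emph{marks}. For $b\geq1$, the marking is \emph{$b$-sparse} if for every finite word $u$ (possibly empty) and every $j\in\N$, at most $b$ of the $k$ words $ua$, $a\in\A$, carry the mark $j$. An infinite word $w\in\A^{\N}$ has a \emph{$j$-run of size $r\geq1$} if $r$ consecutive prefixes of $w$ carry the mark $j$.
\end{definition}

\begin{lemma}\label{Greedy}
Consider a $b$-sparse marking and numbers $c>1$ and $p_1,p_2,\ldots>0$ with
\begin{equation}\label{Budget}
c+\sum_{j\in\N}p_j\leq k/b .
\end{equation}
Then there is a word $w\in\A^\N$ in which every $j$-run of size $r$ satisfies $p_jc^{r-1}<1$.
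\end{lemma}

\begin{proof}
Let $r_j(u)$ be the size of the $j$-run ending at the finite word $u$. That is, $r_j$ vanishes on the empty word, $r_j(ua)=r_j(u)+1$ if $ua$ carries the mark $j$, and $r_j(ua)=0$ otherwise. Put
\[
\Phi(u)=\sum_{j\in\N}p_j\sum_{0\leq i<r_j(u)}c^i .
\]
The empty word has $\Phi=0$. If $\Phi(u)<1$, then sparseness and \eqref{Budget} give
\[
\sum_{a\in\A}\Phi(ua)\leq b\sum_{j\in\N}p_j\sum_{0\leq i\leq r_j(u)}c^i
=b\Big(\sum_{j\in\N}p_j+c\,\Phi(u)\Big)<k,
\]
so $\Phi(ua)<1$ for some letter $a$. Appending such letters forever, we obtain a word $w$ all of whose prefixes have $\Phi<1$. If a $j$-run of size $r$ ends at the prefix $u$, then $p_jc^{r-1}\leq\Phi(u)<1$.
\end{proof}

\begin{corollary}\label{Exponential}
Consider a $b$-sparse marking and let $1<\lambda<k/b$. Then there is a word $w\in\A^\N$ in which every $j$-run of size $r$ satisfies $j>\kappa\lambda^{r-1}$, where $\kappa>0$ depends only on $\lambda$ and $k/b$.
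\end{corollary}

\begin{proof}
Choose $q>1$ with $c:=\lambda^q<k/b$, and take $p_j=(\kappa/j)^q$ with $\kappa$ so small that \eqref{Budget} holds. Then $p_jc^{r-1}=(\kappa\lambda^{r-1}/j)^q$.
\end{proof}

\begin{remark}
The idea of Lemma \ref{Greedy} is due to Miller \cite{Miller}, who avoids a list of forbidden subwords by appending letters that keep a potential below $1$. We have adapted his argument from forbidden subwords to marks. Potentials of this type go back to Erd\H{o}s and Selfridge \cite{ES}. See \cite{Shen} for the relation of Miller's criterion to counting and compression arguments.
\end{remark}

\section{Sequences.}\label{SecSeq}

Only the first part of the next theorem is needed for Theorem \ref{Words}. The second part is \cite[Theorem 3.3]{SW}.

\begin{theorem}\label{GeneralWords}
\textup{(1)} For $1<\lambda<k$ there are $\kappa=\kappa(\lambda,k)>0$ and $w\in\Sigma$ with $R_w(l)>\kappa\lambda^l$ for all $l\in\N_0$.

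\textup{(2)} If $\varphi:\N_0\to[0,\infty)$ is non-decreasing and unbounded, and
\begin{equation}\label{Series}
c+\lfloor\varphi(0)\rfloor+\sum_{l=1}^\infty\frac{\lfloor\varphi(l)\rfloor-\lfloor\varphi(l-1)\rfloor}{c^l}\leq k
\end{equation}
for some $c>1$, then there is $w\in\Sigma$ with $R_w(l)>\varphi(l)$ for all $l\in\N_0$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{Words}]
Apply (1) with $\lambda=k^{(1+\delta)/2}$. The hypothesis on $\varphi$ gives $\varphi(l)\leq\kappa\lambda^l$ for all large $l$.
\end{proof}

\begin{remark}
For $k=2$, Theorem \ref{Words} was found earlier by Beck \cite{Beck} by means of the Lov\'asz Local Lemma; Pegden \cite{Pegden} proved a version for games. The proof in \cite{SW} bounds the number of admissible finite words by a recursion. Here only one word is followed, and it makes no difference whether two occurrences of a subword overlap.
\end{remark}

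\section{Geodesics on Hyperbolic Manifolds.}\label{SecGeo}

Fix $0<\e<i_M$.

\begin{definition}
A geodesic $\gamma:\R\to M$ has a \emph{repetition} of \emph{length} $l$ and \emph{shift} $s$ at \emph{time} $t_0$ if $s>\e$ and
\begin{equation}\label{Repetition}
d(\gamma(t_0+t),\gamma(t_0+s+t))<\e\qquad\text{for all }0\leq t\leq l .
\end{equation}
\end{definition}

Under the additional hypothesis $\e+\ln2<i_M$, the following is \cite[Theorem 4.3]{SW}.

\begin{theorem}\label{GeneralGeodesics}
For $0<\delta<1$ there are $l_0=l_0(\delta,n,i_M,\e)$ and a geodesic $\gamma:\R\to M$ on which every repetition of length $l\geq l_0$ has shift $s>e^{\delta(n-1)l}$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{Geodesics}]
Apply Theorem \ref{GeneralGeodesics} with $\e=i_M/2$ and with $\delta'=(1+\delta)/2$ in place of $\delta$. For all large $l$ we get $R_\gamma(l)\geq e^{\delta'(n-1)l}\geq\varphi(l)$.
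\end{proof}

\begin{remark}
From \cite{SW} we keep three ideas: coding vertical geodesics by nested cubes, counting deck transformations by volume, and passing from rays to lines by compactness. In that paper the geodesic is discretized with a step greater than $\ln2$. The step is added to $\e$, which forces the condition on $i_M$. The count of good cubes then handles large shifts, and a closing lemma handles the small ones.

Lemma \ref{Covering} below treats all shifts at once, with constants independent of the step. We can therefore take the step large, which makes the constants negligible. Discrete geodesics (and with them \cite[Theorem 4.6]{SW}), the recursive count and the closing lemma are no longer needed.
\end{remark}

\section{Proofs.}\label{SecProofs}

\subsection{Proof of Theorem \ref{GeneralWords}.}
Give the word $u(1)\ldots u(m)$ the mark $s$ if $s<m$ and $u(m)=u(m-s)$. This marking is $1$-sparse. For $w\in\A^\N$, an equality
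\[
[w(i)\ldots w(i+l)]=[w(i+s)\ldots w(i+s+l)]
\]
produces an $s$-run of size $l+1$. For the word of Corollary \ref{Exponential} it thus forces $s>\kappa\lambda^l$, as required in (1).

For (2), let $\ell(s)=\min\{l:\varphi(l)\geq s\}$ and $p_s=c^{-\ell(s)}$. Exactly $\lfloor\varphi(l)\rfloor$ numbers $s\in\N$ have $\ell(s)\leq l$, so \eqref{Series} is \eqref{Budget} with $b=1$. For the word of Lemma \ref{Greedy} the equality above forces $l<\ell(s)$, that is, $s>\varphi(l)$.

In both cases, take a pointwise limit in $\Sigma$ of a subsequence of the shifted words $w(m+\cdot)$, $m\to\infty$. Each finite subword of the limit occurs in $w$, so the limit obeys the same bound. \qed

\subsection{Proof of Theorem \ref{GeneralGeodesics}.}
Write $M=\Gamma\backslash\Hn$, where $\Hn=\R^{n-1}\times(0,\infty)$ is the upper half-space with its hyperbolic distance $\rho$. Every $g\in\Gamma\setminus\{1\}$ moves every point by at least $2i_M$. For $x\in\R^{n-1}$ let $\sigma_x(t)=(x,e^{-t})$, and let $\gamma_x$ be the projection of this geodesic to $M$. The usual distance formula in $\Hn$ reads
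\begin{equation}\label{Distance}
\cosh\rho(\sigma_x(t),\sigma_y(t'))=\cosh(t-t')+\tfrac12|x-y|^2e^{t+t'} .
\end{equation}
For $j\in\N$, say that $x$ \emph{$j$-returns} on an interval $I$ if there is an $s>\e$ with $\lceil s\rceil=j$ and
\[
d(\gamma_x(t),\gamma_x(t-s))<\e\qquad\text{for all }t\in I .
\]

\begin{lemma}\label{Covering}
There are $K,D\geq1$, depending only on $n$, $i_M$ and $\e$, with the following property. Let $j\in\N$ and $t_1\leq t_2$, and let $Q\subset\R^{n-1}$ be a cube of side $e^{-t_1}$. Then the points of $Q$ that $j$-return on $[t_1,t_2]$ can be divided into at most $K$ sets of diameter at most $De^{-t_2}$.
\end{lemma}

\begin{proof}
Let $x$ be such a point, and fix a corresponding $s$. For each $t\in[t_1,t_2]$ there is a $g\in\Gamma$ with
\begin{equation}\label{Lift}
\rho(\sigma_x(t),g\sigma_x(t-s))<\e .
\end{equation}
This $g$ is unique because $\e<i_M$. Hence it is locally constant in $t$, and so it is one element $g_x$ on the whole interval. Since $s>\e$ we have $g_x\neq1$, and therefore
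\begin{equation}\label{Gap}
2i_M\leq\rho(\sigma_x(t),g_x\sigma_x(t))\leq\e+s .
\end{equation}
We divide the points $x$ into classes according to the value of $g_x$.

\emph{The number of classes} is bounded by using \eqref{Lift} at time $t_1$. Fix $o\in Q$ and put $z=\sigma_o(t_1)$ and $z'=\sigma_o(t_1-j)$. By \eqref{Distance}, the distances $\rho(z,\sigma_x(t_1))$ and $\rho(z',\sigma_x(t_1-s))$ both have hyperbolic cosine at most $\cosh1+(n-1)/2\leq\cosh n$. Thus $\rho(z,g_xz')\leq2n+\e$. The open balls of radius $i_M$ about the points $gz'$, $g\in\Gamma$, are disjoint. So there are at most $K:=V(2n+2i_M)/V(i_M)$ classes, where $V(r)$ is the volume of a ball of radius $r$ in $\Hn$.

\emph{The diameter of a class} is bounded by using \eqref{Lift} at time $t_2$. Let $g_x=g_y$, with corresponding shifts $s$ and $s'$. As $g_x$ is an isometry,
\[
\rho(\sigma_x(t_2),\sigma_y(t_2))\leq2\e+\rho(\sigma_x(t_2-s),\sigma_y(t_2-s')).
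\]
Apply $\cosh$, note that $\cosh(2\e+v)\leq e^{2\e}\cosh v$, and put $h=\frac12|x-y|^2e^{2t_2}$. From \eqref{Distance}, and then from $|s-s'|\leq1$ and \eqref{Gap}, we obtain
\[
1+h\leq e^{2\e}\big(\cosh(s-s')+e^{-s-s'}h\big)\leq2e^{2\e}+e^{-4(i_M-\e)}h .
\]
The last coefficient of $h$ is less than $1$. Solving for $h$ gives $|x-y|\leq De^{-t_2}$ with $D:=2e^{\e}(1-e^{-4(i_M-\e)})^{-1/2}$.
\end{proof}

We now construct the geodesic. Put $b=K(D+2)^{n-1}$ and $\theta=(1+\delta)/2$. Choose an integer $N\geq2$ so large that $k:=N^{n-1}$ satisfies $\lambda:=k^\theta<k/b$, and let $\tau=\ln N$. Cut $[0,1]^{n-1}$ into $k$ closed cubes of side $1/N$, labelled by an alphabet of $k$ letters, and repeat this inside each cube. A word $u$ with $m$ letters then labels a cube $Q_u$ of side $e^{-m\tau}$. For $m\geq1$, give $u$ the mark $j$ if some point of $Q_u$ $j$-returns on
\[
I_m=[(m-1)\tau,m\tau].
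\]
A set of diameter at most $De^{-m\tau}$ meets at most $(D+2)^{n-1}$ cubes of the $m$-th generation. Hence Lemma \ref{Covering}, applied to $I_m$ and a cube of generation $m-1$, shows that this marking is $b$-sparse.

Take $w$ and $\kappa$ from Corollary \ref{Exponential}, and let $x$ be the common point of the nested cubes labelled by the prefixes of $w$. Suppose that $\gamma_x$ has a repetition of length $l\geq3\tau$ and shift $s$ at a time $t_0\geq0$. Then $x$ $\lceil s\rceil$-returns on $[t_0+s,t_0+s+l]$. This interval contains $r\geq l/\tau-2\geq1$ consecutive intervals $I_m$ with $m\geq1$. So $w$ has an $\lceil s\rceil$-run of size $r$, and
\[
s+1>\lceil s\rceil>\kappa\lambda^{r-1}\geq\kappa\lambda^{-3}e^{\theta(n-1)l}.
\]
Since $\theta>\delta$, it follows that $s>e^{\delta(n-1)l}$ once $l\geq l_0$, where $l_0\geq3\tau$ depends only on $\delta$, $n$, $i_M$ and $\e$.

Finally, the unit tangent bundle of $M$ is compact, so there are times $T_i\to\infty$ such that the geodesics $\gamma_x(T_i+\cdot)$ converge locally uniformly to a geodesic $\gamma:\R\to M$. Condition \eqref{Repetition} is a strict inequality on a compact interval. A repetition of $\gamma$ at any time $t_0\in\R$ therefore gives, for large $i$, a repetition of $\gamma_x$ at the time $T_i+t_0\geq0$ with the same length and shift. Thus $\gamma$ has the required property. \qed

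\end{document}
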